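\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\bM{\mathbb{M}}
\def\bR{\mathbb{R}}
\def\wlog{\prec_{w\!\log}}

\begin{document}
\baselineskip=15pt

\title{Araki type inequalities from a common upper bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\small {\bf Abstract.} We give a short, self-contained proof of a theorem of Bourin and Lee: {\it for $A$ positive semidefinite, $N$ normal, $\Phi$ positive and sub-unital, and $p\ge1$, one has $|A\Phi(N)A|^p\wlog A^p\Phi(|N|^p)A^p$.} The idea is to write a product of largest eigenvalues as the determinant of a common upper bound of two matrices, and to take the $p$-th root of this bound. No antisymmetric tensor power, dilation, log-convexity or interpolation is used. Araki's log-majorization is obtained along the way.}

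\section{Log-majorization and the L\"owner order}

The rule $(aba)^p=a^pb^pa^p$ for positive numbers fails for matrices, but it leaves an inequality behind. Lieb and Thirring \cite{LT} compared the traces of the two sides. Araki \cite{Araki} then compared their eigenvalues: if $A,B$ belong to the cone $\bM_n^+$ of positive semidefinite $n$-by-$n$ matrices and $p\ge1$, then
\begin{equation}\label{araki}
(ABA)^p\wlog A^pB^pA^p .
\end{equation}
Here $\lambda_1(X)\ge\cdots\ge\lambda_n(X)$ are the eigenvalues of $X\in\bM_n^+$, and $X\wlog Y$ means that
$$
\prod_{j=1}^k\lambda_j(X)\le\prod_{j=1}^k\lambda_j(Y),\qquad k=1,\dots,n.
$$
The two sides of \eqref{araki} have the same determinant, so this is a log-majorization.

Bourin and Lee extended \eqref{araki} by inserting a positive linear map and by allowing the middle matrix to be normal. Write $|T|=(T^*T)^{1/2}$, and call $\Phi$ sub-unital if $\Phi(I)\le I$. Their main theorem \cite[Theorem 2.9]{BL} is the following.

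\begin{theorem}\label{main}
Let $\Phi:\bM_m\to\bM_n$ be a positive, sub-unital linear map. If $A\in\bM_n^+$, $N\in\bM_m$ is normal and $p\ge1$, then
$$
|A\Phi(N)A|^p\wlog A^p\Phi(|N|^p)A^p .
$$
\end{theorem}

The proof in \cite{BL} starts from the joint log-convexity of a norm functional. This is obtained with antisymmetric tensor powers, or with Schur triangularization and Horn's inequalities. A limit in the Ky Fan norms then gives the theorem for $N\ge0$ and a congruence $\Phi(X)=Z^*XZ$. A dilation and Horn's inequalities give the general case. Hiai \cite{Hiai} treats $N\ge0$ by another method: he bounds the largest eigenvalue with operator means, and then takes tensor powers of completely positive maps. For Araki's inequality there is also an approach by complex interpolation, see \cite{HKT}.

Our proof stays inside $\bM_n$. It rests on one classical fact about the L\"owner order.

\begin{lemma}\label{root}
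Let $\Phi:\bM_m\to\bM_n$ be positive and sub-unital, $B\in\bM_m^+$, $L\in\bM_n^+$ and $0<\theta\le1$. If $\Phi(B)\le L$, then $\Phi(B^\theta)\le L^\theta$.
\end{lemma}

This is the L\"owner--Heinz inequality combined with the Jensen inequality of Choi and Hansen \cite{Choi,Hansen}. It controls the largest eigenvalue when $N\ge 0$, as in \cite[Remark 2.4]{Hiai}. It also gives $\Phi(B)\le\Phi(B^p)^{1/p}$, and so would reduce the case $N\ge0$ to \eqref{araki}. That shortcut still requires Araki's theorem, whose usual proof applies the L\"owner--Heinz inequality to antisymmetric tensor powers. We show that Lemma \ref{root} by itself controls all the products of eigenvalues.

For $Y\in\bM_n^+$ and $c>0$, let $Y\vee c$ be the matrix obtained by applying the function $x\mapsto\max\{x,c\}$ to $Y$. It dominates both $Y$ and $cI$, and
\begin{equation}\label{upper}
\det(Y\vee c)=c^{\,n-k}\prod_{j=1}^k\max\{\lambda_j(Y),c\}
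\qquad\text{if } c\ge\lambda_k(Y).
\end{equation}
In the other direction, eigenvalues increase with the matrix, so for $X\in\bM_n^+$,
\begin{equation}\label{lower}
M\ge X\ \text{ and }\ M\ge cI
\quad\Longrightarrow\quad
\det M\ge c^{\,n-k}\prod_{j=1}^k\lambda_j(X).
\end{equation}
Thus a product of $k$ largest eigenvalues is encoded by two order relations and one full determinant. Taking $p$-th roots preserves order relations, and it commutes with the determinant.

Truncating at the $k$-th eigenvalue is the device used by Li and Mathias \cite{LM} to prove Lidskii's theorem. Applying an order preserving map to the maximum of two elements is the argument of Crandall and Tartar \cite{CT}, whose integral is replaced here by $\log\det$. We know of no earlier use of these ideas for Araki type inequalities. This use, in Section 2.1, is the contribution of the present note; the other steps are standard and are written out in full.

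Theorem \ref{main} is proved in Section 2 and Lemma \ref{root} in Section 3. These sections assume only the spectral and singular value decompositions, Schur complements, and the min-max principle. Section 4, which is not needed for Theorem \ref{main}, recovers the log-convexity theorem of \cite{BL} by the same method.

\section{Araki type inequalities}

\subsection{The positive case}

\begin{prop}\label{positive}
Let $\Phi:\bM_m\to\bM_n$ be positive and sub-unital, $A\in\bM_n^+$, $B\in\bM_m^+$ and $p\ge1$. Then
$$
(A\Phi(B)A)^p\wlog A^p\Phi(B^p)A^p .
$$
\end{prop}

\begin{proof}
By continuity, assume that $A$ is invertible. Put $Y=A^p\Phi(B^p)A^p$, fix $k$, and take $c>0$ with $c^p>\lambda_k(Y)$. Define a positive definite matrix $L$ by
$$
A^pL^pA^p=Y\vee c^p .
$$
Then $\Phi(B^p)\le L^p$ and $(cA^{-2})^p\le L^p$. Lemma \ref{root} with $\theta=1/p$, applied to $\Phi$ and to the identity map, gives $\Phi(B)\le L$ and $cA^{-2}\le L$. Hence $ALA$ dominates both $A\Phi(B)A$ and $cI$. By \eqref{lower} and \eqref{upper},
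\begin{align*}
c^{\,p(n-k)}\prod_{j=1}^k\lambda_j(A\Phi(B)A)^p
&\le(\det ALA)^p\\
&=\det A^pL^pA^p
=c^{\,p(n-k)}\prod_{j=1}^k\max\{\lambda_j(Y),c^p\}.
\end{align*}
Cancel $c^{\,p(n-k)}$ and let $c^p$ decrease to $\lambda_k(Y)$.
\end{proof}

When $\Phi$ is the identity, these lines derive Araki's theorem \eqref{araki} from the L\"owner--Heinz inequality alone.

\subsection{The normal case}

It remains to pass from $|N|$ to $N$. This step does not involve $p$. It is a familiar Cauchy--Schwarz argument with a block matrix.

\begin{proof}[Proof of Theorem \ref{main}]
Write $N=\sum_i z_iE_i$ with spectral projections $E_i$, and put $Q_i=A\Phi(E_i)A\ge0$. Let $T=A\Phi(N)A$ and $H=A\Phi(|N|)A+\varepsilon I$, where $\varepsilon>0$. Then
$$
\begin{pmatrix}H&T\\T^*&H\end{pmatrix}
\ge\sum_i\begin{pmatrix}|z_i|Q_i&z_iQ_i\\ \bar z_iQ_i&|z_i|Q_i\end{pmatrix}\ge0 .
$$
Fix $k$. The singular value decomposition provides $n$-by-$k$ matrices $U,V$ with orthonormal columns such that $D=U^*TV$ is diagonal, with entries $\lambda_1(|T|),\dots,\lambda_k(|T|)$. Compressing by $U\oplus V$ and taking the Schur complement, we get $D(V^*HV)^{-1}D\le U^*HU$. Therefore
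$$
(\det D)^2\le\det(U^*HU)\det(V^*HV)\le\prod_{j=1}^k\lambda_j(H)^2,
$$
because the $j$-th eigenvalue of a compression of $H$ is at most $\lambda_j(H)$. Letting $\varepsilon\to0$ gives $|T|\wlog A\Phi(|N|)A$. Raise this relation to the power $p$ and apply Proposition \ref{positive} with $B=|N|$.
\end{proof}

\section{Proof of Lemma \ref{root}}

We complete a square and integrate. The square is the one behind the variational formula for parallel sums \cite{AT}.

\begin{proof}
Assume $0<\theta<1$, as the case $\theta=1$ is trivial. Put $S=(I+L)^{-1}$ and $R=LS$, so that $R+S=I$. For $b\ge0$ and $P\in\bM_n^+$, expanding $P=(R+S)P(R+S)$ shows that
$$
RPR+b\,SPS-\frac{b}{1+b}\,P=\frac1{1+b}\,(R-bS)P(R-bS)\ge0 .
$$
Let $B=\sum_i b_iE_i$ be the spectral decomposition, with $\sum_iE_i=I$. Take $b=b_i$ and $P=\Phi(E_i)$, and sum over $i$:
$$
\Phi\big(B(I+B)^{-1}\big)\le R\Phi(I)R+S\Phi(B)S\le R^2+SLS=R(R+S)=R .
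$$
Applied to $B/t$ and $L/t$ for $t>0$, this reads
$$
\Phi\big(B(tI+B)^{-1}\big)\le L(tI+L)^{-1}.
$$
Multiply by $t^{\theta-1}$ and integrate over $(0,\infty)$. For $x\ge0$ we have
$$
\int_0^\infty\frac{x}{t+x}\,t^{\theta-1}\,dt=\gamma x^\theta,
\qquad\text{where }\gamma=\int_0^\infty\frac{u^{\theta-1}}{1+u}\,du\in(0,\infty).
$$
Hence $\Phi(B^\theta)\le L^\theta$.
\end{proof}

The proof of Theorem \ref{main} is now complete.

\section{H\"older type inequalities}

With two truncations instead of one, the argument of Section 2.1 yields log-convexity. The next statement is a form of a result of Hiai \cite[Theorem 3.1]{Hiai}.

\begin{prop}\label{convex}
Let $A\in\bM_n^+$ and $B\in\bM_m^+$ be invertible, let $\Phi:\bM_m\to\bM_n$ be a positive linear map, and put $Y_t=A^t\Phi(B^t)A^t$. For each $k$, the function $g(t)=\prod_{j=1}^k\lambda_j(Y_t)$ is log-convex on $\bR$.
\end{prop}

\begin{proof}
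Given $t_0,t_1\in\bR$, replace $\Phi$ by $X\mapsto A^{t_0}\Phi(B^{t_0/2}XB^{t_0/2})A^{t_0}$, and replace $A,B$ by $A^{t_1-t_0},B^{t_1-t_0}$. It then suffices to show that $g(\theta)\le g(0)^{1-\theta}g(1)^\theta$ for $0<\theta<1$. Take $c_i>\lambda_k(Y_i)$ for $i=0,1$, and set
$$
L_0=Y_0\vee c_0,\qquad L_1=A^{-1}(Y_1\vee c_1)A^{-1},\qquad
L=L_0^{1/2}\big(L_0^{-1/2}L_1L_0^{-1/2}\big)^\theta L_0^{1/2}.
$$
Suppose that a positive map $\Psi$ and a matrix $C\ge0$ satisfy $\Psi(I)\le L_0$ and $\Psi(C)\le L_1$. Then Lemma \ref{root}, applied to $L_0^{-1/2}\Psi(\cdot)L_0^{-1/2}$, gives $\Psi(C^\theta)\le L$.

Use this for the pairs $(\Psi,C)=(\Phi,B)$ and $(\Psi,C)=(c_0\,\mathrm{id},\,c_1c_0^{-1}A^{-2})$. We find that $A^\theta LA^\theta$ dominates $Y_\theta$ and $cI$, where $c=c_0^{1-\theta}c_1^\theta$. By \eqref{lower},
$$
c^{\,n-k}g(\theta)\le\det A^\theta LA^\theta=\det(Y_0\vee c_0)^{1-\theta}\det(Y_1\vee c_1)^\theta .
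$$
Insert \eqref{upper}, cancel $c^{\,n-k}$, and let each $c_i$ decrease to $\lambda_k(Y_i)$.
\end{proof}

The passage to the two variables statement \cite[Theorem 1.2]{BL} is the perspective argument of Bourin and Lee, and we claim no simplification of it. As in their paper, real powers of a singular positive matrix are taken on its range and vanish on its kernel.

\begin{cor}
Let $A,B\in\bM_n^+$, $Z\in\bM_n$ and $\alpha>0$. For any unitarily invariant norm, $\big\|\,|A^{t/p}ZB^{t/p}|^{\alpha p}\big\|$ is a jointly log-convex function of $(p,t)\in(0,\infty)\times\bR$.
\end{cor}

\begin{proof}
Let $E,F$ be the range projections of $A,B$. Replacing $A,B,Z$ by $A+I-E$, $B+I-F$, $EZF$, we may assume that $A$ and $B$ are invertible. Proposition \ref{convex}, with $\Phi(X)=ZXZ^*$ and $B^2$ in place of $B$, shows that $t\mapsto\prod_{j=1}^k\lambda_j(|A^tZB^t|)$ is log-convex.

Let $(p,t)=(1-\theta)(p_0,t_0)+\theta(p_1,t_1)$ with $0<\theta<1$. Denote by $x,y,z$ the decreasing eigenvalue vectors of $|A^{t/p}ZB^{t/p}|^{\alpha p}$ at the points $(p,t)$, $(p_0,t_0)$, $(p_1,t_1)$ respectively. Since
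$$
\frac tp=\frac{(1-\theta)p_0}{p}\cdot\frac{t_0}{p_0}+\frac{\theta p_1}{p}\cdot\frac{t_1}{p_1}
$$
is a convex combination, we obtain $x\wlog y^{1-\theta}z^\theta$, with entrywise operations. The symmetric gauge function $\varphi$ of the norm is monotone for $\wlog$ and satisfies H\"older's inequality \cite[Chapters II and IV]{Bhatia}. That is,
$$
\varphi(x)\le\varphi(y^{1-\theta}z^\theta)\le\varphi(y)^{1-\theta}\varphi(z)^\theta ,
$$
which is the assertion.
\end{proof}

\end{document}
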